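\documentclass[10pt,letterpaper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\F}{\mathbb{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\inv}{^{-1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Splendid equivalences without descent]{Splendid Rickard equivalences for blocks of $p$-nilpotent groups without Galois descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

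\begin{abstract}
We give a short proof of Miller's theorem that Kessar and Linckelmann's refinement of Brou\'e's conjecture holds for $p$-nilpotent groups with abelian Sylow $p$-subgroups. The equivalence is built directly over the given finite field. By the Wedderburn--Malcev theorem, a block and its Brauer correspondent are matrix algebras over the same group algebra, and twisting the resulting Morita equivalence by an explicit product of two-term complexes makes it splendid.
\end{abstract}

\maketitle

Kessar and Linckelmann \cite{KL18} proposed that Brou\'e's abelian defect group conjecture should need no assumption on the size of the coefficient ring. That is, a block with abelian defect groups should be splendidly Rickard equivalent to its Brauer correspondent even over $\F_p$. For $p$-nilpotent groups, Rickard \cite[Section 7]{R96} had constructed such equivalences over splitting fields. When the Sylow $p$-subgroups are abelian, Boltje and Y{\i}lmaz \cite[Theorem B]{BY22} obtained a $p$-permutation equivalence over $\F_p$, and Miller \cite{M24a} improved this to a splendid Rickard equivalence. Later work treats certain blocks of $p$-solvable groups, again by descent \cite{M24b}, and Morita equivalences with endopermutation source over splitting fields \cite{H26}.

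Miller's proof has several layers. It starts from Rickard's complex over a splitting field, which comes from a summand of an induced endosplit $p$-permutation resolution. It then uses the Clifford theory, the Glauberman correspondence and the computation of Galois stabilizers in \cite[Section 5]{BY22}. Finally it descends to $\F_p$, by a version of a theorem of Reiner for complexes together with \cite[Theorem 6.5]{KL18}. In this paper we prove the theorem without any of these steps. Our one deep input is Dade's classification of endopermutation modules for abelian $p$-groups, on which Rickard's construction over splitting fields already depends.

\begin{theorem}[{\cite[Theorem 1]{M24a}}]\label{thm:main}
Let $\calO$ be a field of characteristic $p$, such as $\F_p$, or a complete discrete valuation ring of residue characteristic $p$. If $G$ is a finite $p$-nilpotent group whose Sylow $p$-subgroups are abelian, then every block algebra of $\calO G$ is splendidly Rickard equivalent to its Brauer correspondent.
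\end{theorem}

The proof consists of the following criterion and an elementary check of its hypothesis. We write $u_V$ for the linear map by which a group element $u$ acts on a module $V$.

\begin{theorem}\label{thm:criterion}
Let $F/k$ be an extension of finite fields of characteristic $p$, and let $b$ and $c$ be block idempotents of finite group algebras $kG$ and $kH$ with a common abelian defect group $Q$. Suppose there are capped endopermutation $FQ$-modules $V$ and $U$, and $k$-algebra isomorphisms
\[ kGb\cong \End_F(V)\otimes_F FQ \quad\text{and}\quad kHc\cong \End_F(U)\otimes_F FQ \]
which send $ub$ to $u_V\otimes u$ and $uc$ to $u_U\otimes u$ for all $u\in Q$. Then $kGb$ and $kHc$ are splendidly Rickard equivalent.
\end{theorem}

Decompositions of this shape are familiar from Puig's theory of nilpotent blocks \cite{P88}, which Fan \cite{F94} and Fan and Puig \cite{FP98} extended to small fields. We do not rely on that theory, since the case we need has a short direct proof. The use of products of two-term complexes is modelled on Rickard's resolutions \cite[Section 7]{R96}; see also \cite{M24b}. The difference is that our auxiliary complex need not consist of permutation modules. It can therefore be chosen invertible under the tensor product, and no summand has to be extracted from it. Although we do not need Miller's descent theorem \cite[Theorem 2]{M24a}, we close with a brief proof of it as well.

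\medskip
\textbf{Notation and conventions.}
Groups are finite, modules are finitely generated, complexes are bounded, and $k$ is a finite field of characteristic $p$. We write $\simeq$ for homotopy equivalence, $M^*$ for the dual of $M$, and $\Delta Q=\{(u,u):u\in Q\}$. A \emph{splendid Rickard equivalence} between block algebras $A=kGb$ and $B=kHc$ is a complex $X$ of $(A,B)$-bimodules with $X\otimes_BX^*\simeq A$ and $X^*\otimes_AX\simeq B$, whose terms are summands of permutation $k[G\times H]$-modules with twisted diagonal $p$-subgroups as point stabilizers. The definition over $\calO$ is the same. In Theorems \ref{thm:main} and \ref{thm:criterion} the stabilizers will be conjugate to subgroups of $\Delta Q$.

If $F/k$ is a finite extension, the field trace identifies $F$-duals with $k$-duals, and a permutation module over $F$ is also one over $k$. For a $p$-group $Q$, summands of permutation $FQ$-modules are permutation modules. An $FQ$-module $V$ is a \emph{capped endopermutation module} if $\End_F(V)$ has a basis which is permuted by $Q$ under conjugation and contains a fixed element.

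We use the following basic facts on relative traces and the Brauer homomorphism, which hold over any field of characteristic $p$; see \cite{L18}. A block idempotent $b$ of $kG$ is supported on $p'$-elements. A $p$-subgroup $Q$ is a defect group of $b$ if and only if $b\in\tr_Q^G((kG)^Q)$ and $\Br_Q(b)\neq0$. In that case $\Br_Q(b)$ is a block idempotent of $kN_G(Q)$ with defect group $Q$, the Brauer correspondent of $b$. Also, $\Br_Q\circ\tr_Q^G=\tr_Q^{N_G(Q)}\circ\Br_Q$.

The Wedderburn--Malcev theorem \cite[Theorem 72.19]{CR62} says that the radical $J$ of a finite-dimensional $k$-algebra has a complementary subalgebra $T$, unique up to conjugation by $1+J$. It follows that $T$ can be chosen to contain a given semisimple unital subalgebra $S$, because $S$ and $T\cap(S+J)$ are both complements to $J$ in $S+J$.

For an abelian $p$-group $Q$ and a proper subgroup $R<Q$, let $\Omega_R$ be the augmentation ideal of $F[Q/R]$, viewed as an $FQ$-module. Dade proved that these modules generate the Dade group of $Q$, which amounts to the following statement.

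\begin{theorem}[{\cite[Theorem 12.5]{D78}}]\label{thm:dade}
Let $F$ be a field of characteristic $p$, $Q$ an abelian $p$-group, and $M$ a capped endopermutation $FQ$-module. There is a tensor product $W$, possibly empty, of modules of the form $\Omega_R$ and $\Omega_R^*$ such that $M\otimes_FW^*$ is a permutation module.
\end{theorem}

The size of $F$ plays no role here: by the Noether--Deuring theorem, a module which becomes a permutation module over $\bar F$ is already one over $F$. We now construct the auxiliary complex.

\begin{lemma}\label{lem:twist}
For $M$ as in Theorem \ref{thm:dade}, there is a complex $L$ of $FQ$-modules such that $L\otimes_FL^*\simeq F$ and every term of $M\otimes_FL$ is a permutation module.
\end{lemma}

\begin{proof}
All tensor products are over $F$. For $R<Q$, let $C_R$ be the inclusion $\Omega_R\hookrightarrow F[Q/R]$, regarded as a complex in degrees $1$ and $0$. Its homology is $F$ in degree $0$, and by the K\"unneth formula so is that of the three-term complex $C_R\otimes C_R^*$. The two outer terms of the latter are free $F[Q/R]$-modules, hence injective and projective over $F[Q/R]$. So both differentials split. Thus $C_R\otimes C_R^*\simeq F$, and the middle term is the direct sum of $F$ and a free $F[Q/R]$-module. Its summand $\Omega_R\otimes\Omega_R^*$ is therefore a permutation module. Consequently $\Omega_R^*\otimes C_R$ and its dual $\Omega_R\otimes C_R^*$ are complexes of permutation modules.

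Take $W$ as in Theorem \ref{thm:dade}. Form $L$ from $W$ by replacing each factor $\Omega_R^*$ with $C_R$ and each factor $\Omega_R$ with $C_R^*$. Then $L\otimes L^*\simeq F$, and $W\otimes L$ is a complex of permutation modules. As $\dim W$ is prime to $p$, the trivial module is a summand of $W^*\otimes W$. Hence $M\otimes L$ is a summand of $(M\otimes W^*)\otimes(W\otimes L)$, which is a complex of permutation modules.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
For a complex $L$ of $FQ$-modules, let $D(L):=\Ind_{\Delta Q}^{Q\times Q}L$. Explicitly, this is the complex of $(FQ,FQ)$-bimodules $L\otimes_FFQ$ with $u(l\otimes w)v=ul\otimes uwv$ for $u,v,w\in Q$. The functor $D$ preserves homotopy equivalences and duals, $D(F)=FQ$, and
\[ D(L)\otimes_{FQ}D(L')\cong D(L\otimes_FL')\quad\text{via}\quad (l\otimes w)\otimes(l'\otimes w')\mapsto (l\otimes wl')\otimes ww'. \]

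The bimodule $M:=\Hom_F(U,V)$ and its dual induce a Morita equivalence between $\End_F(V)$ and $\End_F(U)$. Under the diagonal action of $Q$, the module $M\cong V\otimes_FU^*$ is a capped endopermutation module. Choose $L$ for it by Lemma \ref{lem:twist}, and set
\[ X:=M\otimes_FD(L). \]
The given isomorphisms make $X$ a complex of $(kGb,kHc)$-bimodules, and
\[ X\otimes_{kHc}X^*\cong\big(M\otimes_{\End_F(U)}M^*\big)\otimes_FD(L\otimes_FL^*)\simeq\End_F(V)\otimes_FFQ\cong kGb. \]
In the same way, $X^*\otimes_{kGb}X\simeq kHc$.

It remains to see that $X$ is splendid. By the hypothesis on $ub$ and $uc$, the group $Q\times Q$ acts diagonally on each term $X_n=M\otimes_FD(L_n)$, so
\[ \Res^{G\times H}_{Q\times Q}X_n\cong\Ind_{\Delta Q}^{Q\times Q}(M\otimes_FL_n). \]
Since $b$ and $c$ are relative traces from $Q$, Higman's criterion shows that $X_n$ is projective relative to $Q\times Q$. Hence $X_n$ is a summand of $\Ind_{\Delta Q}^{G\times H}(M\otimes_FL_n)$, and $M\otimes_FL_n$ is a permutation module by the choice of $L$.
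\end{proof}

We next show that blocks of $p$-nilpotent groups with abelian Sylow $p$-subgroups have the form required in Theorem \ref{thm:criterion}.

\medskip
\textbf{Setup.}
Let $G=N\rtimes P$, where $N$ is a $p'$-group and $P$ is an abelian $p$-group. Let $b$ be a block idempotent of $kG$. All $p'$-elements of $G$ lie in $N$, so $b\in kN$. Put
\[ S:=kNb,\qquad A:=kGb=\bigoplus_{x\in P}Sx,\qquad E:=Z(S),\qquad F:=E^P=S^G, \]
and let $Q$ be the kernel of the action of $P$ on $E$. The algebra $S$ is semisimple, so $E$ is a product of finite fields and $E^\times$ is a $p'$-group.

A $P$-stable ideal of $S$ or of $E$ is generated by an idempotent of $F\subseteq Z(A)$, which must be $0$ or $b$. So neither ring has a nonzero proper $P$-stable ideal. Applied to $aE$ for $0\neq a\in F$, this shows that $F$ is a field. It also shows that
\begin{equation}\label{eq:unit}
\text{for each $x\in P\setminus Q$, the elements ${}^xa-a$ with $a\in E$ generate the unit ideal of $E$,}
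\end{equation}
since the ideal they generate is nonzero, and is $P$-stable because $P$ is abelian.

\begin{lemma}\label{lem:defect}
We have $F=\tr_Q^G(S^Q)$, and $Q$ is a defect group of $b$.
\end{lemma}

\begin{proof}
Let $\chi$ be the projection of $E$ onto one of its field factors. By \eqref{eq:unit}, the ring homomorphisms $a\mapsto\chi({}^xa)$, for $xQ\in P/Q$, are distinct. By linear independence of characters their sum is nonzero, so $\tr_Q^P(E)\neq0$. On $E$ we have $\tr_Q^G=|N|\tr_Q^P$. Thus $\tr_Q^G(S^Q)$ is a nonzero ideal of the field $F$. It therefore equals $F$, and in particular contains $b$.

Choose $g\in N$ in the support of $b$, and let $a:=\tr_1^N(g\inv b)\in E\subseteq S^Q$. The coefficient of $1$ in $a$ is nonzero, so $0\neq\Br_Q(a)=\Br_Q(a)\Br_Q(b)$. Hence $\Br_Q(b)\neq0$.
\end{proof}

\begin{prop}\label{prop:structure}
There are a capped endopermutation $FQ$-module $V$ and an $F$-algebra isomorphism $A\cong\End_F(V)\otimes_FFQ$ which sends $ub$ to $u_V\otimes u$ for all $u\in Q$.
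\end{prop}

\begin{proof}
We first find a central copy of $Q$ in $A$. By the Skolem--Noether theorem, each $u\in Q$ acts on $S$ as an inner automorphism. The pairs $(s,u)\in S^\times\times Q$ for which $s$ and $u$ induce the same automorphism of $S$ thus form a central extension of $Q$ by the $p'$-group $E^\times$, and such an extension has exactly one splitting. So there is a unique homomorphism $\rho\colon Q\to S^\times$ such that $\rho(u)$ and $u$ induce the same automorphism of $S$ for all $u\in Q$. As $P$ centralizes $Q$, uniqueness forces $P$ to fix every $\rho(u)$. Therefore
\[ z_u:=\rho(u)\inv u \]
commutes with $S$ and with $P$, and $u\mapsto z_u$ is a homomorphism $Q\to Z(A)^\times$.

The central nilpotent elements $z_u-b$ generate a nilpotent ideal $I$ of $A$. Let $[P/Q]$ be a set of coset representatives containing $1$. Since $Sxz_u=Sxu$, the algebra $A$ is the direct sum of the spaces $Sxz_u$ with $x\in[P/Q]$ and $u\in Q$. Hence $S$ embeds in $\bar A:=A/I$, and
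\begin{equation}\label{eq:quotient}
\bar A=\bigoplus_{x\in[P/Q]}S\bar x,\qquad \dim_FA=|Q|\dim_F\bar A.
\end{equation}

We claim that $\bar A$ is simple with center $F$. For $y=\sum_xs_x\bar x\in\bar A$ and $a\in E$, we have
\[ ya-ay=\sum_x({}^xa-a)s_x\bar x. \]
By \eqref{eq:unit}, the centralizer of $E$ in $\bar A$ is therefore $S$, and so $Z(\bar A)=S^G=F$. Now let $J$ be a nonzero ideal of $\bar A$, and choose $0\neq y\in J$ with as few nonzero coefficients $s_x$ as possible. Right multiplication by $P$ permutes the summands $S\bar x$ transitively, so we may assume $s_1\neq0$. For each $a\in E$, the element $ya-ay\in J$ then has fewer nonzero coefficients than $y$, and so is zero. Thus $y\in S$. It follows that the $P$-stable ideal $J\cap S$ of $S$ is nonzero, hence contains $b$. This proves the claim.

Finite division rings are commutative, so $\bar A\cong\End_F(V)$ for some $F$-vector space $V$. Let $Q$ act on $V$ through $\rho$. By the claim, $I$ is the radical of $A$, and the Wedderburn--Malcev theorem gives a subalgebra $T\supseteq S$ with $A=T\oplus I$. Thus $T\cong\End_F(V)$, with $\rho(u)$ corresponding to $u_V$. The algebra homomorphism
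\[ T\otimes_FFQ\to A,\qquad t\otimes u\mapsto tz_u \]
is surjective by Nakayama's lemma over the local ring $FQ$, and hence bijective by \eqref{eq:quotient}. It sends $\rho(u)\otimes u$ to $ub$, as required.

Finally, let $Q$ act by conjugation. By \eqref{eq:quotient}, the $kQ$-module $\bar A$ is a direct sum of copies of $S$, which is a summand of the permutation module $kN$. So $\bar A$ is a permutation $kQ$-module. As $F/k$ is separable, the $FQ$-module $\bar A$ is a summand of $F\otimes_k\bar A$, and so has a $Q$-stable $F$-basis. If this basis had no fixed element, then every element of $\bar A^Q$ would be a sum of relative traces from proper subgroups of $Q$. The same would then hold in the summand $S$, contradicting $\Br_Q(b)\neq0$. Thus $V$ is a capped endopermutation module.
\end{proof}

All that is left is to see that the Brauer correspondent gives the same field $F$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
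Suppose first that $\calO=k$ is a finite field, and keep the notation above. Let $H:=N_G(Q)=C_N(Q)\rtimes P$, and let $c:=\Br_Q(b)$ be the Brauer correspondent of $b$. The setup applies to $H$ and $c$, with $S':=kC_N(Q)c$ and $F':=(S')^H$ in place of $S$ and $F$. By Lemma \ref{lem:defect}, the subgroup of $P$ it produces is again $Q$, the only defect group of $c$. The map $\Br_Q$ sends $S^Q$ onto $S'=(S')^Q$, so the same lemma gives
\[ \Br_Q(F)=\Br_Q\big(\tr_Q^G(S^Q)\big)=\tr_Q^H(S')=F'. \]
Hence the fields $F$ and $F'$ are isomorphic over $k$. By Proposition \ref{prop:structure}, applied to $b$ and to $c$, the hypotheses of Theorem \ref{thm:criterion} hold. This proves the theorem for finite fields, and in particular for $\F_p$.

The passage to general $\calO$ is standard. The coefficients of a block idempotent over the residue field of $\calO$ are algebraic over $\F_p$, so they generate a finite field $k$. The idempotent is then a block idempotent of $kG$, with the same defect groups and Brauer correspondent. By \cite[Theorem 5.2]{R96}, whose proof does not use the size of $k$, a splendid Rickard equivalence over $k$ lifts to one between the corresponding blocks over the Witt vectors $W(k)$. Now extend scalars along the canonical map $W(k)\to\calO$.
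\end{proof}

The proof of Theorem \ref{thm:main} is complete. For comparison with \cite{M24a}, we recover two further statements of that paper.

\begin{remark}
In \cite[Theorem 9]{M24a}, $G$ is $p$-nilpotent and only the stabilizer $G_e$ of a block idempotent $e$ of $kN$ with $be\neq0$ is assumed to have abelian Sylow $p$-subgroups. This case follows by the usual Fong--Reynolds reduction, which is also the last step there. The idempotent $e$ is a block idempotent of $kG_e$. Let $Q$ be a defect group of it, and put $H:=N_G(Q)$ and $f:=\Br_Q(e)$. The conjugates of $e$ indexed by $G/G_e$ are orthogonal, with sum $b$. Applying $\Br_Q$ shows that the conjugates of $f$ indexed by $H/(H\cap G_e)$ are orthogonal too; call their sum $c$. So $kGe$ induces a splendid Morita equivalence between $kGb$ and $kG_ee$, and $kHf$ induces one between $kHc$ and $k[H\cap G_e]f$. The blocks $b$ and $c$ have defect group $Q$, and they correspond because $\Br_Q(b)f=f$. It now suffices to apply Theorem \ref{thm:main} to $kG_ee$.
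\end{remark}

The descent theorem follows from Lang's theorem for $\mathrm{GL}_n$ \cite{La56}, in the following form. If $q$ is a power of $p$ and $\phi$ is an additive bijection of a finite-dimensional $\bar\F_p$-vector space with $\phi(\lambda x)=\lambda^q\phi(x)$, then $\phi$ fixes every element of some basis. Kessar \cite{K04} used Lang's theorem in a similar way to descend algebras. The last step of the proof below is in substance \cite[Theorem 6.5]{KL18}.

\begin{theorem}[{\cite[Theorem 2]{M24a}}]
Let $G$ and $H$ be any finite groups, and let $X$ be a splendid Rickard equivalence between block algebras $kGb$ and $kHc$. Suppose that $b$, $c$ and the isomorphism class of $X$ have the same stabilizer in $\Gal(k/\F_p)$. Let $\tilde b$ and $\tilde c$ be the sums of the Galois orbits of $b$ and $c$. Then $\F_pG\tilde b$ and $\F_pH\tilde c$ are splendidly Rickard equivalent.
\end{theorem}

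\begin{proof}
Let $\F_q$ be the fixed field of the stabilizer. By hypothesis, $X$ has an automorphism $\phi$, as a complex of $(\F_qGb,\F_qHc)$-bimodules, with $\phi(\lambda x)=\lambda^q\phi(x)$ for $\lambda\in k$. Extend it to $\bar k\otimes_kX$ by $\lambda\otimes x\mapsto\lambda^q\otimes\phi(x)$. By Lang's theorem, the fixed points form a complex $Y$ of $(\F_qGb,\F_qHc)$-bimodules with $\bar k\otimes_{\F_q}Y\cong\bar k\otimes_kX$.

Whether a module is a summand of a sum of copies of a given permutation module, and whether a complex is split, are questions about the solvability of linear equations in Hom-spaces. Both properties therefore descend from $\bar k$ to $\F_q$. So does the isomorphism type of homology, by the Noether--Deuring theorem. Applying this to the terms of $Y$ and to the two tensor products of $Y$ with $Y^*$, we see that $Y$ is a splendid Rickard equivalence between $\F_qGb$ and $\F_qHc$.

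Multiplication by $b$ is a homomorphism $\F_pG\tilde b\to\F_qGb$ compatible with the images of $G$. It is injective, since an element of $\F_pG$ which annihilates $b$ annihilates all Galois conjugates of $b$. Both sides have dimension $[\F_q:\F_p]\dim_kkGb$ over $\F_p$, so it is an isomorphism. The same holds for $c$. Thus $Y$, viewed over $\F_p$, is the desired equivalence.
\end{proof}

\end{document}
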